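\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Integral points in orbits: an elementary proof]{An Elementary Proof of the Finiteness of Integral Points in Orbits in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carney, Hindes, and Tucker that an orbit of a non-isotrivial rational function over a global function field has only finitely many points that are $S$-integral relative to a non-exceptional point. The original proof uses Baker's theorem on bad reduction, equidistribution on the Berkovich line, and a diophantine theorem of Wang and Voloch. We replace the first two by an identity for heights, applied to preperiodic points, and we prove the third by the pigeonhole principle. The only prerequisites are the basic properties of places of a function field.
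\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

A theorem of Silverman \cite[Theorem A]{Sil} says that an orbit of a rational function $\varphi \in \bQ(z)$ of degree at least 2 can meet $\bZ$ in an infinite set only when the second iterate $\varphi^2$ is a polynomial. Carney, Hindes, and Tucker found its counterpart in characteristic $p$.

\begin{thm}[{\cite[Theorem 1.2]{CHT}}]\label{main-simple}
Suppose that $\varphi \in \Fp(t)(z)$ has degree at least 2, that $\varphi$ is not isotrivial, and that $\varphi^2$ is not a polynomial. Then each forward orbit of $\varphi$ in $\bP^1(\Fp(t))$ has finite intersection with $\Fp[t]$.
\end{thm}

The purpose of this paper is to give an elementary proof of this theorem in its general form. We fix a finite extension $K$ of $\Fp(t)$ and an algebraic closure $\Kbar$. A point of $\bP^1(\Kbar)$ is {\bf constant} if it lies in $\bP^1(\Fpbar)$. Inverse images are always taken in $\bP^1(\Kbar)$, without multiplicities. As in \cite{CHT}, we speak of isotriviality both for maps and for sets.

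\begin{defn}\label{iso}
A rational function $\varphi \in \Kbar(z)$ is {\bf isotrivial} if some $\PGL_2(\Kbar)$-conjugate of $\varphi$ lies in $\Fpbar(z)$. A finite subset of $\bP^1(\Kbar)$ is {\bf isotrivial} if some element of $\PGL_2(\Kbar)$ carries it to a set of constant points.
\end{defn}

Every set with at most three points is isotrivial, as is every subset of an isotrivial set.

A point $\beta$ is {\bf exceptional} for $\varphi$ if its forward and backward orbits are both finite. This is the case when $\varphi^{-2}(\beta) = \{\beta\}$, since both orbits then lie in $\{\beta, \varphi(\beta)\}$. The following statement therefore contains the main theorem \cite[Theorem 1.4]{CHT}, in which $\beta$ is assumed to be non-exceptional. For the meaning of $S$-integrality, see Definition \ref{S-def}.

\begin{thm}\label{main}
Suppose that $\varphi \in K(z)$ has degree at least 2 and is not isotrivial, and that $\beta \in \bP^1(K)$ satisfies $\varphi^{-2}(\beta) \neq \{\beta\}$. Then, for every finite set $S$ of places of $K$ and every $\alpha \in \bP^1(K)$, only finitely many points of $\{\varphi^n(\alpha) \mid n \geq 1\}$ are $S$-integral relative to $\beta$. Their number is bounded independently of $\alpha$.
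\end{thm}

Theorem \ref{main-simple} follows on taking $K = \Fp(t)$ and $\beta = \infty$, with $S$ consisting of the pole of $t$.

The proof in \cite{CHT} adapts Silverman's method of pulling $\beta$ back by an iterate, and it has two steps. The first and main step shows that $\varphi^{-n}(\beta)$ is non-isotrivial for large $n$. A theorem of Baker \cite[Theorem 1.9]{Baker} supplies a place where $\varphi$ does not have potentially good reduction. By work of Favre and Rivera-Letelier \cite{FRL}, the inverse images of $\beta$ equidistribute there toward a non-atomic measure on the Berkovich line. An analysis of the support of this measure, which \cite{CHT} credits to Rivera-Letelier, then yields four inverse images with non-constant cross ratio. The second step invokes the theorem of Wang \cite[p.~337]{Wang} and Voloch \cite{Vol95} that the complement of a non-isotrivial set has finitely many $S$-integral points.

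Some cases have been treated in other ways. Towsley \cite{Tow} handled periodic $\beta$ by Runge's method. Over a rational function field, and for $\beta$ not post-critical, Hindes obtained stronger quantitative statements, first for a class of maps singled out by Riccati equations \cite{Hin16} and then for all non-isotrivial maps \cite{Hin22}. The latter paper again relies on Baker's theorem and on equidistribution.

We keep the two-step plan of \cite{CHT} and prove each step directly. Our main point is that the first step needs no local dynamics. If $A$ has three points and $\varphi^{-n}(A)$ is isotrivial, then $\varphi^n$ has constant coefficients after separate changes of coordinate on the source and the target. In these coordinates $\varphi^n$ multiplies heights by exactly $d^n$, where $d = \deg \varphi$, so a given preperiodic point has height $O(d^{-n})$ in the source coordinate. Cross ratios do not depend on the coordinate. Thus, if this happens for infinitely many $n$, all cross ratios of preperiodic points have height zero, and it follows that $\varphi$ is isotrivial. The argument treats separable and inseparable maps alike.

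The quotient of a height by $d^n$ that appears here is the one used to define canonical heights \cite{CS}, although we need none of their theory. The closest precedent we know for avoiding potential theory is DeMarco's proof \cite[Section 2]{DeM} of Baker's finiteness theorem over complex function fields. She also places three preperiodic points at $0, 1, \infty$ and uses the fact that a function is determined by its zeros, poles, and ones. For the second step, both the result and the mechanism are known. Sorting units modulo $p$-th powers is standard for unit equations in characteristic $p$ (see \cite{Vol98}), and the idea of showing that a cross ratio is constant because it is a $p^e$-th power for every $e$ is Voloch's \cite{Vol95} (see also \cite[Section 3]{Hin22}). We include a short proof along these lines so that nothing substantial is left to a citation.

The paper is organized as follows. Section \ref{prelim} collects the standard facts that we use. In Section \ref{noniso-sec} we prove that inverse images are eventually non-isotrivial, and in Section \ref{proof-main} we give the diophantine argument and deduce Theorem \ref{main}.

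\section{Preliminaries}\label{prelim}

All that we need about function fields can be found in \cite[Chapter 1]{Sti}.

\subsection{Places, heights, and reduction}
We write $v_\fp$ for the valuation at a place $\fp$, normalized to have value group $\bZ$. The elements of $K$ without poles form the finite field $K \cap \Fpbar$.

Given $x \in \Kbar$, choose a finite extension $L$ of $\Fpbar(t)$ containing $x$. The {\bf height} of $x$ is
\[
h(x) = \frac{1}{[L:\Fpbar(t)]} \sum_{\fp} \max\{0, -v_\fp(x)\},
\]
where $\fp$ runs over the places of $L$. We also put $h(\infty) = 0$. For non-constant $x$ the sum equals $[L:\Fpbar(x)]$ by \cite[Theorem 1.4.11]{Sti}. Hence $h$ does not depend on $L$, and it vanishes exactly at the constant points. Moreover, if $g \in \Fpbar(z)$ has positive degree, then
\begin{equation}\label{degree}
h(g(x)) = (\deg g)\, h(x) \qquad \text{for all } x \in \bP^1(\Kbar).
\end{equation}
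Indeed, both sides vanish when $x$ is constant, and otherwise $[\Fpbar(x):\Fpbar(g(x))] = \deg g$. In particular $h(1/y) = h(y)$, and comparing pole orders place by place gives
\begin{equation}\label{subadd}
\max\{h(x-y),\, h(xy),\, h(x/y)\} \leq h(x) + h(y)
\end{equation}
for $x, y \in \Kbar$, the quotient being omitted when $y = 0$.

A point of $\bP^1(K)$ is reduced at a place $\fp$ of $K$ by choosing homogeneous coordinates that are integral at $\fp$, at least one of them a unit, and reducing them. Let $f \in K(z)$ have positive degree, and write $f = [F:G]$ with $F$ and $G$ coprime forms of the same degree. At all but finitely many $\fp$, the coefficients of $F$ and $G$ are integral and their resultant is a unit. We then say that $f$ has {\bf good reduction} at $\fp$. At such a place the reduced forms have no common zero, so the reduction of $f(x)$ is determined by the reduction of $x$.

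\subsection{Integral points}
Let $S$ be a finite set of places of $K$.

\begin{defn}\label{S-def}
For $x, \beta \in \bP^1(K)$, we call $x$ {\bf $S$-integral relative to $\beta$} if $x$ and $\beta$ have different reductions at every place outside $S$.
\end{defn}

This is the definition used in \cite{CHT}, since two points have different reductions exactly when their chordal distance is 1. An $S$-integral point stays integral if we enlarge $S$, or if we replace $K$ by a finite extension and $S$ by the places above it.

The group of {\bf $S$-units} is
\[
U_S = \{u \in K^* \mid v_\fp(u) = 0 \text{ for all } \fp \notin S\}.
\]
It is finitely generated, because the homomorphism $U_S \to \bZ^S$ given by the valuations in $S$ has finite kernel $(K \cap \Fpbar)^*$.

\subsection{The cross ratio}
For distinct points $x_1, x_2, x_3, x_4 \in \bP^1(\Kbar)$, put
\[
(x_1, x_2; x_3, x_4) = \frac{(x_1 - x_3)(x_2 - x_4)}{(x_1 - x_4)(x_2 - x_3)} \in \Kbar^*,
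\]
where any factor containing $\infty$ is left out. The cross ratio is invariant under $\PGL_2(\Kbar)$, and $(x, 1; 0, \infty) = x$. Thus
\begin{equation}\label{cross}
x = (\sigma(x), \sigma(1); \sigma(0), \sigma(\infty))
\end{equation}
for all $\sigma \in \PGL_2(\Kbar)$ and all $x \neq 0, 1, \infty$. Applying \eqref{subadd} to the right-hand side, we get
\begin{equation}\label{cross-height}
h(x) \leq 2\bigl(h(\sigma(x)) + h(\sigma(1)) + h(\sigma(0)) + h(\sigma(\infty))\bigr).
\end{equation}
This inequality holds trivially for $x = 0, 1, \infty$ as well.

\section{Non-isotriviality of inverse images}\label{noniso-sec}

The goal of this section is a new proof of \cite[Theorem 3.1]{CHT}, in the following form.

\begin{thm}\label{noniso-inverse}
Suppose that $\varphi \in \Kbar(z)$ has degree at least 2 and is not isotrivial, and that $\beta \in \bP^1(\Kbar)$ satisfies $\varphi^{-2}(\beta) \neq \{\beta\}$. Then $\varphi^{-n}(\beta)$ is isotrivial for only finitely many $n$.
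\end{thm}

It is a consequence of the following criterion.

\begin{prop}\label{three}
Let $\varphi \in \Kbar(z)$ have degree $d \geq 2$, and let $A \subset \bP^1(\Kbar)$ consist of three points. If $\varphi^{-n}(A)$ is isotrivial for infinitely many $n$, then $\varphi$ is isotrivial.
\end{prop}

We begin with two familiar lemmas.

\begin{lem}\label{constant}
Let $f \in \Kbar(z)$ have positive degree. If every point of $f^{-1}(\{0,1,\infty\})$ is constant, then $f \in \Fpbar(z)$.
\end{lem}

\begin{proof}
The zeros and poles of $f$ are constant, so $f = cg$ with $c \in \Kbar^*$ and $g \in \Fpbar(z)$. Choose $x \in \bP^1(\Kbar)$ with $f(x) = 1$. Then $x$ is constant, and hence so is $g(x) = 1/c$.
\end{proof}

A point is {\bf preperiodic} for $\varphi$ if its forward orbit is finite. The set $P$ of preperiodic points in $\bP^1(\Kbar)$ satisfies $\varphi^{-1}(P) = P$.

\begin{lem}\label{count}
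Let $\varphi \in \Kbar(z)$ have degree $d \geq 2$.
\begin{itemize}
\item[(i)] If $B \subset \bP^1(\Kbar)$ is finite and $\varphi^{-1}(B) \subseteq B$, then $\varphi^{-1}(B) = B$ and $\varphi$ permutes $B$.
\item[(ii)] The map $\varphi$ has at least three preperiodic points.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows by counting, since $\varphi$ maps the subset $\varphi^{-1}(B)$ of $B$ onto $B$.

For (ii), we may assume that $P$ is finite. By (i) with $B = P$, each fixed point is then its own only preimage. Conjugating a fixed point to $\infty$ makes $\varphi$ a polynomial. Translating a root of $\varphi(z) - z$ to $0$ then makes $\varphi(z) = cz^d$, and any root of $cz^{d-1} = 1$ is a third fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
By Lemma \ref{count}(ii), we may conjugate $\varphi$, moving $A$ along with it, so that $0, 1, \infty \in P$. Fix $\tau \in \PGL_2(\Kbar)$ with $\tau(A) = \{0,1,\infty\}$.

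For each $n$ in an infinite set $I$, there is a $\sigma_n \in \PGL_2(\Kbar)$ that carries $\varphi^{-n}(A)$ to a set of constant points. This set is the inverse image of $\{0,1,\infty\}$ under
\[
g_n = \tau \circ \varphi^n \circ \sigma_n^{-1},
\]
so $g_n \in \Fpbar(z)$ by Lemma \ref{constant}. Since $\deg g_n = d^n$, applying \eqref{degree} to $g_n$ at the point $\sigma_n(x)$ gives
\begin{equation}\label{key}
h(\sigma_n(x)) = \frac{h(\tau(\varphi^n(x)))}{d^n} \qquad \text{for all } x \in \bP^1(\Kbar) \text{ and } n \in I.
\end{equation}

Now fix $x \in P$. The numerator in \eqref{key} takes only finitely many values, so $h(\sigma_n(x)) \to 0$ as $n \to \infty$ in $I$. The same is true with $0$, $1$, or $\infty$ in place of $x$. Taking $\sigma = \sigma_n$ in \eqref{cross-height} and passing to the limit, we find that $h(x) = 0$.

Thus every point of $P$ is constant. As $P$ contains $\varphi^{-1}(\{0,1,\infty\})$, a second application of Lemma \ref{constant} shows that $\varphi \in \Fpbar(z)$.
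\end{proof}

\begin{proof}[Proof of Theorem \ref{noniso-inverse}]
If some $\varphi^{-N}(\beta)$ contains a set $A$ of three points, then $\varphi^{-(N+n)}(\beta)$ contains $\varphi^{-n}(A)$ for every $n$, and the theorem follows from Proposition \ref{three}.

Suppose instead that every $\varphi^{-n}(\beta)$ has at most two points. The sizes of these sets are nondecreasing, so they are the same for all $n$ from some $N$ on. Each point of $B = \bigcup_{n \geq N} \varphi^{-n}(\beta)$ then has exactly one preimage, which is again in $B$. If $B$ contained a set $A$ of three points, every $\varphi^{-n}(A)$ would have three points and so be isotrivial, contrary to Proposition \ref{three}. Hence $|B| \leq 2$. By Lemma \ref{count}(i), the map $\varphi$ permutes $B$, so $\beta \in \varphi^N(B) = B$ and $\varphi^2$ is the identity on $B$. Since $\varphi^{-2}(\beta) \subseteq B$, we get $\varphi^{-2}(\beta) = \{\beta\}$, which was excluded.
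\end{proof}

\begin{remark}
The results of \cite{CHT} on Zsigmondy sets, which we do not reprove here, use equidistribution only through \cite[Theorem 3.1]{CHT}. Theorem \ref{noniso-inverse} thus removes that ingredient from their proofs too. The local statement \cite[Proposition 3.2]{CHT}, about cross ratios at a prescribed place of bad reduction, is bypassed by our argument rather than recovered.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof-main}

We first prove the theorem of Wang \cite{Wang} and Voloch \cite{Vol95} in the form in which we will apply it.

\begin{prop}\label{units}
Let $f \in K(z)$ have positive degree, let $\beta \in \bP^1(K)$, and let $S$ be a finite set of places of $K$. If the set
\[
X = \{x \in \bP^1(K) \mid \text{$f(x)$ is $S$-integral relative to $\beta$}\}
\]
is infinite, then $f^{-1}(\beta)$ is isotrivial.
\end{prop}

\begin{proof}
We may assume that $f^{-1}(\beta)$ has more than three points. After extending $K$ and composing $f$ on the right with an element of $\PGL_2(K)$, we may also assume that
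\[
\{0,1,\infty\} \subset f^{-1}(\beta) \subset \bP^1(K).
\]
It suffices to show that any other point $\lambda$ of $f^{-1}(\beta)$ is constant. Enlarge $S$ so that, at every place outside $S$, the element $\lambda$ is integral and $f$ has good reduction. The set $X$ remains infinite under all of these changes.

Let $x \in X$ and $\fp \notin S$. If $x$ had the same reduction at $\fp$ as some $b \in \{0,1,\lambda,\infty\}$, then $f(x)$ would have the same reduction as $f(b) = \beta$, which is impossible. Therefore $x \neq \infty$ and
\[
x,\ x - 1,\ x - \lambda \in U_S \qquad \text{for all } x \in X.
\]

Let $q$ be any power of $p$. Since $U_S$ is finitely generated, the $q$-th powers have finite index in it. By the pigeonhole principle, there are distinct $x, y \in X$ such that
\[
\frac{y}{x}, \qquad \frac{y-1}{x-1}, \qquad \frac{y - \lambda}{x - \lambda}
\]
are all $q$-th powers in $K$. These are the values at $0$, $1$, and $\lambda$ of the degree one map
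\[
\sigma(z) = \frac{y - z}{x - z},
\]
and $\sigma(\infty) = 1$ is a $q$-th power too. The $q$-th powers form a subfield of $K$, so by \eqref{cross} the element
\[
\lambda = (\sigma(\lambda), \sigma(1); \sigma(0), \sigma(\infty))
\]
is a $q$-th power in $K$. Hence $q$ divides $v_\fp(\lambda)$ for every place $\fp$. As $q$ is arbitrarily large, $\lambda$ has no poles, and so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use Theorem \ref{noniso-inverse} to choose $m \geq 1$ with $\varphi^{-m}(\beta)$ non-isotrivial. By Proposition \ref{units}, the set $X$ attached to $f = \varphi^m$ is finite. If $n \geq m$ and $\varphi^n(\alpha)$ is $S$-integral relative to $\beta$, then $\varphi^{n-m}(\alpha) \in X$, and so $\varphi^n(\alpha) \in \varphi^m(X)$. The set $\{\varphi^n(\alpha) \mid n \geq 1\}$ therefore contains at most $m - 1 + |X|$ points that are $S$-integral relative to $\beta$. Neither $m$ nor $X$ depends on $\alpha$.
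\end{proof}

\begin{thebibliography}{DeM16}

\bibitem[Bak09]{Baker}
M.~Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem[CHT23]{CHT}
A.~Carney, W.~Hindes, and T.~J. Tucker, \emph{Integral points in orbits in characteristic $p$}, arXiv:2108.03123. Published as \emph{Isotriviality, integral points, and primitive primes in orbits in characteristic $p$}, Algebra Number Theory \textbf{17} (2023), no.~9, 1573--1594. Statement numbers refer to the arXiv version.

\bibitem[CS93]{CS}
G.~S. Call and J.~H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem[DeM16]{DeM}
L.~DeMarco, \emph{Bifurcations, intersections, and heights}, Algebra Number Theory \textbf{10} (2016), 1031--1056.

\bibitem[FRL10]{FRL}
C.~Favre and J.~Rivera-Letelier, \emph{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. (3) \textbf{100} (2010), 116--154.

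\bibitem[Hin16]{Hin16}
W.~Hindes, \emph{Integrality estimates in orbits over function fields}, arXiv:1610.01964.

\bibitem[Hin22]{Hin22}
W.~Hindes, \emph{Dynamical Diophantine approximation exponents in characteristic $p$}, arXiv:2209.09182.

\bibitem[Sil93]{Sil}
J.~H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. \textbf{71} (1993), 793--829.

\bibitem[Sti09]{Sti}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics, vol.~254, Springer, 2009.

\bibitem[Tow12]{Tow}
A.~Towsley, \emph{A Hasse principle for periodic points}, arXiv:1209.2399.

\bibitem[Vol95]{Vol95}
J.~F. Voloch, \emph{Diophantine approximation in characteristic $p$}, Monatsh. Math. \textbf{119} (1995), 321--325.

\bibitem[Vol98]{Vol98}
J.~F. Voloch, \emph{The equation $ax+by=1$ in characteristic $p$}, J. Number Theory \textbf{73} (1998), 195--200.

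\bibitem[Wan99]{Wang}
J.~T.-Y. Wang, \emph{Integral points of projective spaces omitting hyperplanes over function fields of positive characteristic}, J. Number Theory \textbf{77} (1999), 336--346.

\end{thebibliography}

\end{document}
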